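\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Att}{\mathbf{A}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{\Large Long-time dynamics of geometrically exact\\ Bresse systems and Cosserat rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bresse system is the linearization of the geometrically exact equations of an elastic arch. We describe the long-time dynamics of the exact equations, in the plane and in space, for arbitrary data of finite energy. The only dissipation is friction on an arbitrarily short interval, and the wave speeds are unrestricted. Each energy sublevel has a compact attractor of finite fractal dimension, bounded in $H^2\times H^1$. Planar arches and cantilevers have a global attractor, and for arches it is upper-semicontinuous as the curvature vanishes. A spatial rod clamped at both ends never has a global attractor. For analytic loads, such as gravity, the attractor of such a rod at energy $E$ has Hausdorff dimension of exact order $\sqrt E$, and in all cases every motion converges to a single equilibrium.
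\end{abstract}

\section{Introduction}

This paper concerns large motions of damped elastic arches and rods. A planar arch with centerline $r(t,x)\in\RR^2$ and cross-section angle $\theta(t,x)$, $0<x<L$, obeys Reissner's equations \cite{Antman,Reissner}
\begin{equation}\label{planar}
\begin{gathered}
\rho_1r_{tt}=N_x,\qquad \rho_2\theta_{tt}=b\theta_{xx}+r_x\times N,\\
N=k_0(r_x\cdot d_1-1)\,d_1+k\,(r_x\cdot d_2)\,d_2,
\end{gathered}
\end{equation}
where $d_1=(\cos\theta,\sin\theta)$ and $d_2=(-\sin\theta,\cos\theta)$. The circular arc $\theta^0=\ell x$, $r^0_x=d_1^0$ is an equilibrium. Substituting $r=r^0+wd_1^0+\varphi d_2^0$, $\theta=\theta^0-\psi$ and keeping the linear terms, one finds the Bresse system
\begin{equation}\label{bresse}
\begin{aligned}
\rho_1\varphi_{tt}-k(\varphi_x+\psi+\ell w)_x-k_0\ell(w_x-\ell\varphi)&=0,\\
\rho_2\psi_{tt}-b\psi_{xx}+k(\varphi_x+\psi+\ell w)&=0,\\
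\rho_1w_{tt}-k_0(w_x-\ell\varphi)_x+k\ell(\varphi_x+\psi+\ell w)&=0.
\end{aligned}
\end{equation}

The attractor theory of Bresse systems was started by Ma and Monteiro \cite{MM}. They added friction and forces $f_i(\varphi,\psi,w)$ to \eqref{bresse} and obtained a regular finite-dimensional global attractor, upper-semicontinuous in the Timoshenko limit $\ell\to0$. Localized friction was treated by Ma, Monteiro and Seminario-Huertas \cite{MMS}. In these works the kinematics is linear and the nonlinear forces are compact in the energy space. The nonlinearity that makes an arch buckle or snap through is the geometric one in \eqref{planar}. Our aim is to keep it in full.

We treat \eqref{planar} together with its spatial version, the Cosserat or Simo--Reissner rod \cite{Antman,Simo}. Let $d\in\{2,3\}$, let $G=SE(d)$ be the group of matrices $g=\left(\begin{smallmatrix}R&r\\0&1\end{smallmatrix}\right)$ with $R\in SO(d)$, $r\in\RR^d$, and let $\lie$ be its Lie algebra. A motion is a map $g(t,x)\in G$. Its velocity and strain are
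\[
v=g^{-1}g_t,\qquad e=g^{-1}g_x-\kappa,
\]
where $\kappa(x)\in\lie$ describes the natural shape. With inertia $M$, stiffness $K$, friction $a(x)\gamma(v)$ and a conservative load $F$, the equations are
\begin{equation}\label{rod}
\begin{aligned}
Mv_t-Ke_x&=\ad_v^*Mv-\ad_{e+\kappa}^*Ke-a(x)\gamma(v)-F(x,g),\\
e_t-v_x&=[e+\kappa,v],
\end{aligned}
\end{equation}
where $(\ad^*_\xi\sigma)\cdot\zeta=\sigma\cdot[\xi,\zeta]$. The left end is clamped, $g(t,0)=g_0$. The right end is either clamped or free:
\[
\text{(C)}\quad g(t,L)=g_L,\qquad\qquad \text{(F)}\quad e(t,L)=0.
\]
System \eqref{planar} is the undamped, unloaded case with $d=2$, $M=\operatorname{diag}(\rho_2,\rho_1,\rho_1)$, $K=\operatorname{diag}(b,k_0,k)$ and $\kappa=(\ell,1,0)$. As usual in this model, the stored energy is quadratic in the strain and self-contact is ignored.

Few global results are available for \eqref{rod}. Antman and Seidman \cite{AS} proved global existence for viscoelastic rods, whose equations are partly parabolic. Without viscosity, Rodriguez and Leugering \cite{RL} proved exponential decay under boundary feedback for small $H^1$ data. Recently Thys, Boyer, Chitour, Kokkonen, Marx and Moreau \cite{Thys} proved global well-posedness in the energy space for the undamped, unloaded rod, using a null condition and a bilinear estimate of Tartar. In the related problem of locally damped wave maps on a circle, where there is one wave speed, Coron, Krieger and Xiang \cite{CKX} showed that solutions approach a closed geodesic along a sequence of times. We know of no earlier result on attractors, or on the asymptotics of large solutions, for \eqref{rod}.

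Our results are the following. They require no smallness of data or loads and no relation between the wave speeds. The friction may be supported in any interval.

\medskip
$(i)$ Every energy sublevel has a compact attractor $\Att_E$. If $d=2$, or if the right end is free, there is a global attractor. See Theorem \ref{th-att}.

\medskip
$(ii)$ These attractors have finite fractal dimension, are bounded in $H^2\times H^1$, and lie in generalized exponential attractors. See Theorem \ref{th-fd}.

\medskip
$(iii)$ For analytic loads, each solution converges in the energy norm to one equilibrium. The equilibria need not be isolated. See Theorem \ref{th-conv}.

\medskip
$(iv)$ A spatial rod clamped at both ends has no global attractor, whatever the friction. For analytic loads and large $E$,
\[
c\sqrt E\le\dim_H\Att_E\le C\sqrt E,
\]
with constants independent of friction and inertia. See Theorem \ref{th-dim}.

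\medskip
$(v)$ As $\ell\to0$, the attractors of the exact arch converge upper-semicontinuously, in the full energy norm, to that of the exact straight beam. See Theorem \ref{th-usc}.

\medskip
The difficulty is that the quadratic part $Q$ of \eqref{rod} does not map the energy space into itself, so it cannot be handled as a compact force. Two facts replace compactness. The first is an observability inequality for the difference $z$ of two arbitrary solutions (Theorem \ref{th-obs}). The second is a cancellation: $Q$ enters the energy balance of $z$ only through $\langle Q(z),y\rangle$, where $y$ is one of the two solutions, and $Q(z)$ is weakly continuous by the div--curl lemma.

We borrow several tools. The bilinear estimate and the contraction argument of Section 2 are those of \cite{Thys}, and we include short proofs because our equation has extra terms. Sidewise estimates are classical in one-dimensional control \cite{Zuazua}, and a related propagation of smallness was used for wave maps in \cite{KX,CKX}. The iterated limit in Section 4 follows Khanmamedov \cite{Kh}, and Section 5 uses the quasi-stability method of Chueshov and Lasiecka \cite{CL}. Section 6 uses the \L ojasiewicz--Simon method; see \cite{HJ}. Section 7 draws on the relation between attractors and Morse indices \cite{BV}, and on the principle that an attractor carries the cohomology of its basin \cite{KR} (see also \cite{Anikushin}).

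\section{Preliminaries and well-posedness}

We identify $\lie$ with $\RR\times\RR^2$ or $\RR^3\times\RR^3$, rotational part first, and use the Euclidean product. For $y=(v,e)$ and $y'=(v',e')$ put $\langle y,y'\rangle=Mv\cdot v'+Ke\cdot e'$. The energy space is
\[
\HH=L^2(0,L;\lie\times\lie),\qquad \|y\|^2=\int_0^L\langle y,y\rangle\,dx.
\]
For other functions of $x$, $\|\cdot\|$ is the $L^2$ norm. We write $\|\cdot\|_*$ for the norm of $H^{-1/4}(0,L)$, and $\Omega_T=(0,T)\times(0,L)$.

A state $y\in\HH$ determines a configuration $g$ through
\[
g_x=g\eta,\qquad \eta=e+\kappa,\qquad g(0)=g_0.
\]
Since $R$ is orthogonal and $|r_x|\le|\eta|$, both $g$ and $g^{-1}$ are bounded in $H^1$ on bounded subsets of $\HH$. Given two states we always write
\[
z=(z_v,z_e)=y^1-y^2,\qquad \delta=g^1-g^2 .
\]
The identity $\big(g^1(g^2)^{-1}\big)_x=g^1z_e(g^2)^{-1}$ gives, on bounded sets,
\begin{equation}\label{delta}
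|\delta(x)|\le C\Big(|\delta(x')|+\Big|\int_{x'}^x|z|\Big|\Big),\qquad
\|\delta\|_{H^1}\le C\|z\|,\qquad \|\delta\|_{\infty}\le C\|z\|_* .
\end{equation}
The last bound uses $\|1_{(0,x)}\phi\|_{H^{1/4}}\le C\|\phi\|_{H^1}$. Conversely $\|z_e\|\le C\|\delta\|_{H^1}$. So on bounded sets the metric of $\HH$ is equivalent to the $H^1\times L^2$ metric on $(g,gv)$.

The phase space $X$ is $\HH$ in case (F). In case (C) it is the closed set of all $y\in\HH$ for which $g(L)=g_L$ and the path $R$ belongs to a prescribed homotopy class. For $d=2$ this amounts to Dirichlet conditions on $r$ and on the real angle $\theta$.

\subsection{Assumptions}

Hypotheses (A1)--(A3) are in force throughout.

\smallskip\noindent
(A1) $M$ and $K$ are constant symmetric positive definite matrices, and $\kappa\in C^1([0,L];\lie)$.

\smallskip\noindent
(A2) $0\le a\in L^\infty(0,L)$, and $a\ge a_0>0$ on a nonempty open interval $\omega\subset(0,L)$. The map $\gamma\in C^1(\lie;\lie)$ has bounded derivative, $\gamma(0)=0$, and $\gamma'(v)\xi\cdot\xi\ge\gamma_0|\xi|^2$ for some $\gamma_0>0$.

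\smallskip\noindent
(A3) $F(x,g)\cdot\zeta=\frac{d}{ds}V(x,g\exp s\zeta)|_{s=0}$ with $V\in C^2([0,L]\times G)$. The first two derivatives of $\zeta\mapsto V(x,g\exp\zeta)$ at $\zeta=0$ are bounded uniformly in $(x,g)$.

\smallskip
We call the load \emph{analytic} if $V$ is a finite sum $\sum_jf_j(x)V_j(g)$ with $f_j\in C^2[0,L]$ and $V_j$ real analytic. Dead loads $V=-f(x)\cdot r$ with $f\in C^2$, in particular gravity, are analytic and satisfy (A3).

The energy is
\[
\EE(y)=\frac12\|y\|^2+\int_0^LV(x,g)\,dx .
\]
By (A3) we have $|V|\le C(1+|r|)$, and hence
\begin{equation}\label{coercive}
\tfrac14\|y\|^2-C\le\EE(y)\le\|y\|^2+C .
\end{equation}
Put $\HH_E=\{\EE\le E\}$ and $X_E=X\cap\HH_E$. We consider only levels with $X_E\neq\emptyset$. Constants $C_E,c_E>0$ depend on $E$ and on the data of the problem.

\subsection{Structure of the nonlinearity}

System \eqref{rod} has the form
\begin{equation}\label{abstract}
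y_t+Ay_x=Q(y)+\mathcal F(y),
\end{equation}
where
\begin{gather*}
Ay=-(M^{-1}Ke,\ v),\qquad Q(y)=\big(M^{-1}(\ad_v^*Mv-\ad_e^*Ke),\ [e,v]\big),\\
\mathcal F(y)=\big(-M^{-1}\ad_\kappa^*Ke,\ [\kappa,v]\big)-\big(M^{-1}(a\gamma(v)+F(x,g)),\ 0\big).
\end{gather*}
With respect to $\langle\cdot,\cdot\rangle$, the matrix $A$ is symmetric and the first term of $\mathcal F$ is skew. On bounded sets, $|\mathcal F(y^1)-\mathcal F(y^2)|\le C(|z|+|\delta|)$ pointwise. The eigenvalues $\lambda$ of $A$ are nonzero. Let $c_*=\min|\lambda|$, and let $y_\lambda$ be the component of $y$ in the $\lambda$-eigenspace. We also write $Q(\cdot,\cdot)$ for the symmetric bilinear map associated with $Q$.

We have $\langle Q(y),y\rangle=Mv\cdot[v,v]-Ke\cdot[e,v]+Ke\cdot[e,v]=0$. Polarization gives $2\langle Q(y,z),z\rangle=-\langle Q(z),y\rangle$. Therefore
\begin{equation}\label{cancel}
\langle Q(z),z\rangle=0,\qquad \langle Q(y+z)-Q(y),z\rangle=-\langle Q(z),y\rangle .
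\end{equation}
If $Ay=\lambda y$, then $v=-\lambda e$ and $Ke=\lambda^2Me$, so $Q(y)=0$. This is the null condition:
\begin{equation}\label{null}
Q(y,y')=\sum_{\lambda\ne\mu}Q(y_\lambda,y'_\mu).
\end{equation}

Consider the linear equation $y_t+Ay_x=f$ with $v(t,0)=0$, and with $v(t,L)=0$ in case (C) or $e(t,L)=0$ in case (F). Let $J(v,e)=(-v,e)$, so that $JA=-AJ$. Extend $y$ and $f$ to all $x\in\RR$ by the rules $y(-x)=Jy(x)$ and $y(2L-x)=\pm Jy(x)$, with the plus sign in case (C). The extensions are $4L$-periodic, and the solution is
\begin{equation}\label{char}
y_\lambda(t,x)=y_\lambda(0,x-\lambda t)+\int_0^tf_\lambda(s,x-\lambda(t-s))\,ds .
\end{equation}
Let $\YY_T$ be the Hilbert space of these solutions with
\[
\|y\|_{\YY_T}^2=\|y(0)\|^2+\|f\|_{L^2(\Omega_T)}^2<\infty .
\]
We call $f$ the source of $y$. Elements of $\YY_T$ belong to $C([0,T];\HH)$, have traces in $L^2(0,T)$ at every $x$, and satisfy $\frac{d}{dt}\|y\|^2=2\int_0^L\langle f,y\rangle$. Since $y_t\in L^2(0,T;H^{-1})$, the embedding $\YY_T\subset C([0,T];H^{-1/4})$ is compact \cite{Simon}.

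\begin{lemma}\label{lem-Q}
If $y,y'\in\YY_T$ have sources $f,f'$, then
\begin{equation}\label{bilinear}
\|Q(y,y')\|_{L^2(\Omega_T)}\le C_T\big(\|y(0)\|+\sqrt T\|f\|_{L^2(\Omega_T)}\big)\big(\|y'(0)\|+\sqrt T\|f'\|_{L^2(\Omega_T)}\big),
\end{equation}
with $C_T$ nondecreasing in $T$. If $y^n\rightharpoonup y$ in $\YY_T$, then $Q(y^n)\rightharpoonup Q(y)$ in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
By \eqref{char} there are $4L$-periodic functions $h_\lambda$ such that
\begin{equation}\label{envelope}
|y_\lambda(t,x)|\le h_\lambda(x-\lambda t),\qquad \|h_\lambda\|_{L^2(0,4L)}\le C\big(\|y(0)\|+\sqrt T\|f\|_{L^2(\Omega_T)}\big).
\end{equation}
Use \eqref{null} and, in each term, the coordinates $(x-\lambda t,x-\mu t)$. This proves \eqref{bilinear}.

Let $p_n$ and $q_n$ be scalar components of $y^n_\lambda$ and $y^n_\mu$, with $\lambda\neq\mu$. In the variables $(t,x)$, the divergence of $(p_n,\lambda p_n)$ and the curl of $(\mu q_n,-q_n)$ are bounded in $L^2$. By the div--curl lemma, their product $(\mu-\lambda)p_nq_n$ passes to the limit in distributions. Thus $Q(y^n)\to Q(y)$ in distributions, and \eqref{bilinear} upgrades this to weak convergence in $L^2$.
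\end{proof}

\subsection{Well-posedness and energy identity}

\begin{theorem}\label{th-wp}
For each $y_0\in\HH$, equation \eqref{abstract} has a unique solution $y(t)=S(t)y_0$ belonging to $\YY_T$ for all $T$. It satisfies $g_t=gv$ and
\begin{equation}\label{energy}
\EE(y(t))+\int_0^t\!\!\int_0^La\,\gamma(v)\cdot v=\EE(y_0).
\end{equation}
The sets $X$ and $\HH_E$ are positively invariant. For initial data in $\HH_E$,
\begin{equation}\label{lip}
\|y\|_{\YY_T}\le C_{E,T},\qquad \|y^1-y^2\|_{\YY_T}\le C_{E,T}\min_{0\le s\le T}\|y^1(s)-y^2(s)\| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\|y_0\|\le\varrho$. To a source $f$ associate $y$ by \eqref{char}, and then the new source $Q(y)+\mathcal F(y)$. By \eqref{bilinear}, if $T\le1$ and $\sqrt T\|f\|_{L^2(\Omega_T)}\le1$, the new source has norm at most $C_\varrho$, and the map has Lipschitz constant at most $C_\varrho\sqrt T$. For small $T=T(\varrho)$ it is a contraction of the ball of radius $C_\varrho$. This gives local existence, uniqueness and Lipschitz dependence on the data. The same argument applies backward in time.

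If $(v,e)$ is smooth and $g_x=g\eta$, then
\[
\big((g_t-gv)g^{-1}\big)_x=g\big(e_t-v_x-[\eta,v]\big)g^{-1}.
\]
Apply this to the smooth solutions $y^n$ of the linear problem whose data and sources are $C_c^\infty$ approximations of those of $y$. The right side tends to zero in $L^2(0,T;L^1)$, and $g^n_t-g^nv^n=0$ at $x=0$. Hence $g^n_t-g^nv^n\to0$ in $L^2(0,T;C[0,L])$. It follows that $g_t=gv$ and that, in case (C), $g(t,L)$ is constant. So $X$ is invariant.

We now have $\frac{d}{dt}\int V=\int F\cdot v$, and \eqref{energy} follows from \eqref{cancel}. By \eqref{coercive} the solution stays bounded and is therefore global. Iterating the local estimates, forward and backward from time $s$, gives \eqref{lip}.
\end{proof}

Let $\WW$ be the space of $\zeta\in H^1(0,L;\lie)$ that vanish at the clamped ends. The variation of the potential energy in the direction $g\zeta$ is
\[
\GG(g)[\zeta]=\int_0^L Ke\cdot(\zeta_x+[\eta,\zeta])+F(x,g)\cdot\zeta\,dx .
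\]
The map $y\mapsto\GG(g)\in\WW^*$ is Lipschitz on bounded sets. Solutions satisfy
\begin{equation}\label{weak}
\frac{d}{dt}\int_0^LMv\cdot\zeta+\GG(g)[\zeta]=\int_0^L Mv\cdot[v,\zeta]-a\gamma(v)\cdot\zeta,\qquad \zeta\in\WW .
\end{equation}
The set $\NN$ of equilibria in $X$ is given by $v=0$ and $\GG(g)=0$. At an equilibrium, $e$ is of class $C^1$ and
\begin{equation}\label{stat}
Ke_x=\ad_\eta^*Ke+F(x,g).
\end{equation}

\section{Observability}

We show that two motions can differ only as much as they differ on $\omega$. Set
\[
T_0=2L/c_*+3,\qquad T_1=T_0+1 .
\]

\begin{theorem}\label{th-obs}
Any two solutions with initial data in $\HH_E$ satisfy
\[
\max_{0\le t\le T_0}\|y^1(t)-y^2(t)\|^2\le C_E\int_0^{T_0}\!\!\int_\omega|v^1-v^2|^2+|g^1-g^2|^2\,dx\,dt .
\]
\end{theorem}

\begin{proof}
Let $Z=\max_{[0,T_0]}\|z\|$, and let $f$ be the source of $z$. By \eqref{abstract} and \eqref{lip},
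\begin{equation}\label{fz}
|f|\le|Q(y^1+y^2,z)|+C_E(|z|+|\delta|),\qquad \|f\|_{L^2(\Omega_{T_0})}\le C_EZ .
\end{equation}

\noindent$(i)$ Sidewise propagation. Fix $x_0\in\omega$ and define
\[
I_x=\Big[1+\frac{|x-x_0|}{c_*},\ T_0-1-\frac{|x-x_0|}{c_*}\Big],\qquad
m(x)=\|z(\cdot,x)\|_{L^2(I_x)}+\|\delta(\cdot,x)\|_{L^2(I_x)} .
\]
We claim that $m(x)\le C_Em(x_0)$ on $[0,L]$. We treat $x\ge x_0$, the other side being symmetric.

Take $x_0\le x_1<x_1+s\le L$ and consider the trapezoid
\[
\Sigma=\{(t,x):\ x_1\le x\le x_1+s,\ t\in I_x\}.
\]
Every characteristic through a point of $\Sigma$ reaches the side $x=x_1$ inside $\Sigma$. Integration along characteristics gives $|z_\mu(t,x)|\le k_\mu(t-(x-x_1)/\mu)$ on $\Sigma$, with functions $k_\mu$ satisfying
\[
\bar k:=\sum_\mu\|k_\mu\|_{L^2(I_{x_1})}\le Cm(x_1)+C\sqrt s\,\|f\|_{L^2(\Sigma)} .
\]
Together with the first inequality in \eqref{delta}, this yields $m(x)\le C_E(m(x_1)+\bar k)$ for $x_1\le x\le x_1+s$.

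The components of $y^1+y^2$ obey \eqref{envelope} with $\|h_\lambda\|_{L^2(0,4L)}\le C_E$. For $\lambda\ne\mu$, the functions $x-\lambda t$ and $t-(x-x_1)/\mu$ are independent coordinates. So \eqref{null} gives $\|Q(y^1+y^2,z)\|_{L^2(\Sigma)}\le C_E\bar k$, and \eqref{fz} gives
\[
\|f\|_{L^2(\Sigma)}\le C_E(m(x_1)+\bar k).
\]
As $\bar k<\infty$, we conclude that $\bar k\le C_Em(x_1)$ once $s$ is below a threshold depending only on $E$. Finitely many such steps prove the claim.

All the intervals $I_x$ contain $I=[1+L/c_*,2+L/c_*]$. Hence $\int_I\|z\|^2dt\le C_Em(x_0)^2$, and \eqref{lip} gives $Z\le C_Em(x_0)$. Averaging in $x_0$ over an interval $\omega'\Subset\omega$, we obtain
\begin{equation}\label{side}
Z^2\le C_E\int_1^{T_0-1}\!\!\int_{\omega'}|z_v|^2+|z_e|^2+|\delta|^2 .
\end{equation}

\noindent$(ii)$ Removal of the strain. Put $h=(g^2)^{-1}g^1$ and $\zeta=\Pi(h-\mathrm{Id})$, where $\Pi$ is a linear projection of the space of matrices onto $\lie$. We have
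\[
h_x=z_e+(h-\mathrm{Id})\eta^1-\eta^2(h-\mathrm{Id}),
\]
and the same formula holds for $h_t$ with $z_v$, $v^1$, $v^2$. Thus $|\zeta|\le C_E|\delta|$ and
\[
|\zeta_x-z_e|+|\zeta_t-z_v|\le C_E|\delta|\,(1+|y^1|+|y^2|).
\]
Choose $0\le\phi\in C_c^\infty((0,T_0)\times\omega)$ with $\phi=1$ on $[1,T_0-1]\times\omega'$. Testing $M\partial_tz_v-K\partial_xz_e=Mf_v$ with $\phi\zeta\in H_0^1(\Omega_{T_0})$ gives
\[
\iint\phi\,(Kz_e\cdot\zeta_x-Mz_v\cdot\zeta_t)=\iint(\phi_tMz_v-\phi_xKz_e+\phi Mf_v)\cdot\zeta .
\]
In view of \eqref{fz}, it follows that
\[
\iint\phi|z_e|^2\le C\iint\phi|z_v|^2+C_EZ\,\|\delta\|_{L^2(0,T_0;L^\infty(\omega))} .
\]
By interpolation and \eqref{delta}, $\|\delta(t)\|_{L^\infty(\omega)}\le\varepsilon Z+C_{E,\varepsilon}\|\delta(t)\|_{L^2(\omega)}$ for every $\varepsilon>0$. Insert these bounds in \eqref{side}, apply Young's inequality, and absorb the small multiple of $Z^2$.
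\end{proof}

Comparing a solution with its own time translates, we find that it is nearly stationary whenever it dissipates little.

\begin{lemma}\label{lem-D}
Let $y(0)\in\HH_E$ and $D=\EE(y(0))-\EE(y(T_1))$. Then
\[
\max_{0\le t\le T_1}\|y(t)-y(0)\|+\|v(0)\|+\|\GG(g(0))\|_{\WW^*}\le C_E\sqrt D .
\]
\end{lemma}

\begin{proof}
By \eqref{energy} and (A2), $\iint_{\Omega_{T_1}}a|v|^2\le CD$. For $0\le s\le1$ we have $|g(t+s,x)-g(t,x)|\le C_E\int_t^{t+1}|v(\tau,x)|\,d\tau$. Theorem \ref{th-obs}, applied to $y(\cdot+s)$ and $y$, therefore gives $\|y(t+s)-y(t)\|\le C_E\sqrt D$ for $0\le t\le T_0$. This bounds the first term. The second is then bounded by means of
\[
g(0)v(0)=g(1)-g(0)-\int_0^1\big(g(t)v(t)-g(0)v(0)\big)\,dt .
\]
For the third, integrate \eqref{weak} over $[0,1]$ and use the Lipschitz continuity of $\GG$.
\end{proof}

\section{Global attractors I}

The terminology used here is recalled in the Appendix.

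\begin{theorem}\label{th-att}
For every $E$, the system $(X_E,S(t))$ has a compact global attractor
\[
\Att_E=\mathbb M_+(\NN\cap X_E).
\]
If $d=2$, or in case {\rm(F)}, the set $\NN$ is bounded. Then $(X,S(t))$ has the global attractor $\Att=\mathbb M_+(\NN)$, and $\Att=\Att_E$ for all large $E$.
\end{theorem}

The proof uses three lemmas. Write
\[
\Psi(z,y)=\iint_{\Omega_{T_0}}\langle Q(z),y\rangle,\qquad \nn(z)=\max_{0\le t\le T_0}\|z(t)\|_* .
\]

\begin{lemma}\label{lem-key}
There is $\vartheta=\vartheta(E)\in(0,1)$ such that any two solutions with data in $\HH_E$ satisfy
\begin{equation}\label{key}
\|z(T_0)\|^2\le\vartheta\|z(0)\|^2-2\Psi(z,y^2)+C_E\,\nn(z)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The energy identity for $z$, together with \eqref{cancel}, (A2), \eqref{delta} and \eqref{lip}, gives
\[
\|z(T_0)\|^2+2a_0\gamma_0\int_0^{T_0}\!\!\int_\omega|z_v|^2\le\|z(0)\|^2-2\Psi(z,y^2)+C_E\|z(0)\|\,\nn(z).
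\]
By Theorem \ref{th-obs} and \eqref{delta}, the integral on the left is at least $c_E\|z(0)\|^2-C_E\nn(z)^2$. Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem-compact}
If $y_n\in\HH_E$ and $t_n\to\infty$, then $\{S(t_n)y_n\}$ is precompact in $\HH$.
\end{lemma}

\begin{proof}
Fix an integer $j$ and let $y^n$ be any sequence of solutions with data in $\HH_E$. By \eqref{lip}, a subsequence converges weakly in $\YY_{jT_0}$ to some $y$, and hence strongly in $C([0,jT_0];H^{-1/4})$. We do not need $y$ to be a solution. Lemma \ref{lem-Q} and the identity $\langle Q(y-y^m),y-y^m\rangle=0$ give
\[
\lim_{n\to\infty}\Psi(y^n-y^m,y^m)=\Psi(y-y^m,y^m)=\Psi(y-y^m,y).
\]
The last expression tends to zero as $m\to\infty$, again by Lemma \ref{lem-Q}. The same is true on each interval $[iT_0,(i+1)T_0]$ with $i<j$. Iterating \eqref{key}, we find
\[
\limsup_{m\to\infty}\limsup_{n\to\infty}\|y^n(jT_0)-y^m(jT_0)\|\le\vartheta^{j/2}\diam\HH_E=:\varepsilon_j .
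\]
So $S(jT_0)\HH_E$ contains no infinite sequence with mutual distances larger than $2\varepsilon_j$. It is therefore covered by finitely many balls of radius $2\varepsilon_j$. Since the sets $S(t)\HH_E$ decrease and $\varepsilon_j\to0$, the sequence $S(t_n)y_n$ is totally bounded.
\end{proof}

\begin{lemma}\label{lem-N}
If $d=2$, or in case {\rm(F)}, the set $\NN$ is bounded.
\end{lemma}

\begin{proof}
Write $Ke=(m,n)$ for the moment and the force, and put $N=Rn$. In components, \eqref{stat} consists of the balance laws
\[
N_x=O(1),\qquad (Rm)_x+r_x\times N=O(1),
\]
where $Rm$ means $m$ if $d=2$. Here and below $O(1)$ is uniform over $\NN$.

In case (F), $N$ and $m$ vanish at $L$. So $N=O(1)$ and $|r_x|\le C(1+|m|)$. Gronwall's inequality then bounds $m$.

Now let $d=2$, in case (C). The constitutive law gives $n=K_1R^Tr_x+\theta_xp+O(1)$, where $K_1$ is the translational block of $K$ and $p$ is a constant vector. Thus
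\[
r_x=RK_1^{-1}R^TN(0)-\theta_xRK_1^{-1}p+O(1).
\]
The middle term is the derivative of a bounded function. The matrix $\int_0^LRK_1^{-1}R^T\,dx$ is uniformly positive definite, and $r(L)-r(0)$ is prescribed. Integration therefore shows that $N(0)=O(1)$, and then that $r=O(1)$.

It follows that $(m+r\times N)_x=O(1)$, so $m=m(0)+O(1)$. Finally $\theta_x=(K^{-1})_{11}\,m(0)+O(1)$. Since $\theta(L)-\theta(0)$ is prescribed, $m(0)=O(1)$.
\end{proof}

\paragraph{Proof of Theorem \ref{th-att}.}
By Lemma \ref{lem-compact}, the omega-limit set $\Att_E$ of $X_E$ is compact, invariant and attracts $X_E$. It is the union of the full trajectories in $X_E$. By Lemma \ref{lem-D}, a solution of constant energy is stationary. LaSalle's principle then shows that every full trajectory in $X_E$ approaches $\NN\cap X_E$ as $t\to\pm\infty$. Conversely, a full trajectory that approaches this set as $t\to-\infty$ has energy at most $E$. So $\Att_E=\mathbb M_+(\NN\cap X_E)$.

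In the cases of Lemma \ref{lem-N}, this set does not depend on $E$ once $E\ge\sup_\NN\EE$. It attracts every bounded set, because each of them lies in some $X_E$. \qed

\section{Global attractors II}

\begin{theorem}\label{th-fd}
For every $E$ the following statements hold.

\noindent$(i)$ $\Att_E$ has finite fractal dimension in $\HH$.

\noindent$(ii)$ $\Att_E$ is bounded in $H^1(0,L;\lie\times\lie)$. In particular, its trajectories satisfy $\|g(t)\|_{H^2}+\|g_t(t)\|_{H^1}\le C_E$.

\noindent$(iii)$ $(X_E,S(t))$ has a generalized exponential attractor, of finite fractal dimension in $H^{-1}$.
\end{theorem}

Only one of the two solutions appears in the second argument of $\Psi$ in \eqref{key}. This lets us turn compactness into quasi-stability near the attractor.

\begin{lemma}\label{lem-qs}
There are $t_*\geq0$ and $\vartheta_1<1$ such that, for initial data in $B=\overline{S(t_*)X_E}$,
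\begin{equation}\label{qs}
\|z(T_0)\|\le\vartheta_1\|z(0)\|+C_E\,\nn(z).
\end{equation}
\end{lemma}

\begin{proof}
The solutions starting in $\Att_E$ form a compact set $\mathcal K\subset L^2(\Omega_{T_0})$. For each $\varepsilon>0$ there is $C_\varepsilon$ with
\[
|\Psi(z,w)|\le\varepsilon\|z\|_{\YY_{T_0}}^2+C_\varepsilon\,\nn(z)^2,\qquad z\in\YY_{T_0},\ w\in\mathcal K .
\]
Otherwise there would be unit vectors $z_n\in\YY_{T_0}$ and a convergent sequence $w_n\in\mathcal K$ such that $\nn(z_n)\to0$ and $|\Psi(z_n,w_n)|\ge\varepsilon$. Then $z_n\rightharpoonup0$, so $Q(z_n)\rightharpoonup0$ by Lemma \ref{lem-Q}, which is a contradiction.

Choose $t_*$ so large that each solution starting in $B$ is within distance $\varepsilon$ of $\mathcal K$ in $L^2(\Omega_{T_0})$. By \eqref{bilinear} and \eqref{lip},
\[
|\Psi(z,y^2)|\le C_E\,\varepsilon\|z(0)\|^2+C_\varepsilon\,\nn(z)^2 .
\]
For small $\varepsilon$, this and \eqref{key} give \eqref{qs}.
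\end{proof}

\paragraph{Proof of Theorem \ref{th-fd} (Fractal dimension).}
Fix $\vartheta_2\in(\vartheta_1,1)$. If $B'\subset B$ has diameter at most $s$, the solutions starting in $B'$ lie in a ball of $\YY_{T_0}$ of radius $C_Es$. The norm $\nn$ is compact on $\YY_{T_0}$. So for any $\varepsilon>0$ this ball splits into finitely many sets of $\nn$-diameter at most $\varepsilon s$, and by scaling their number does not depend on $B'$ or $s$. By \eqref{qs}, $S(T_0)B'$ is a union of $N_0$ sets of diameter at most $\vartheta_2s$, with $N_0$ independent of $B'$ and $s$.

Since $B$ is positively invariant, we can iterate. Thus $S(jT_0)B$ is a union of $N_0^j$ sets of diameter at most $\vartheta_2^j\diam B$. These sets cover $\Att_E$, so $\dim_F\Att_E\le\ln N_0/\ln(1/\vartheta_2)$. \qed

\paragraph{Proof of Theorem \ref{th-fd} (Regularity).}
Because $L^1\subset H^{-1}$, equation \eqref{abstract} gives $\|y_t\|_{H^{-1}}\le C_E$ on $X_E$. Let $y$ be a full trajectory in $\Att_E$ and put $z=y(\cdot+s)-y$. By \eqref{qs} and interpolation,
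\[
\sup_\RR\|z\|\le C_E\sup_\RR\|z\|_*\le C_E\big(\sup_\RR\|z\|\big)^{3/4}|s|^{1/4}.
\]
Hence $\sup\|z\|\le C_E|s|$, and $y_t$ is bounded in $L^\infty(\RR;L^2)$. Equation \eqref{abstract} now bounds $y_x$ in $L^\infty(\RR;L^1)$. So $y$ is uniformly bounded, and the equation then bounds $y_x$ in $L^\infty(\RR;L^2)$. The bound holds for every $t$, because $y$ is continuous in $\HH$. \qed

\paragraph{Proof of Theorem \ref{th-fd} (Exponential attractors).}
We use the construction of \cite{EFNT}. Let $P_j\subset S(jT_0)B$ contain one point from each of the $N_0^j$ sets above, and put
\[
\mathcal M=\Att_E\cup\bigcup_{i,j\ge0}S(iT_0)P_j .
\]
For each $n\geq1$, all but at most $n^2N_0^n$ points of $\mathcal M$ lie in $S(nT_0)B$. So $\mathcal M$ is compact and has finite fractal dimension. Moreover $S(T_0)\mathcal M\subset\mathcal M$ and $\dist(S(nT_0)B,\mathcal M)\le\vartheta_2^n\diam B$.

The set $\bigcup_{0\le t\le T_0}S(t)\mathcal M$ is then compact, positively invariant and exponentially attracting. Its dimension in $H^{-1}$ is finite, since $(t,y)\mapsto S(t)y$ is Lipschitz from $[0,T_0]\times X_E$ to $H^{-1}$. \qed

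\section{Convergence to equilibrium}

\begin{theorem}\label{th-conv}
Let the load be analytic. Every solution in $X$ converges in $\HH$ to an equilibrium as $t\to+\infty$. Every bounded full trajectory also converges to an equilibrium as $t\to-\infty$.
\end{theorem}

We first introduce coordinates near an equilibrium $y_*=(0,e_*)$, with configuration $g_*$. They do not require analyticity of the load. For $u=(\zeta,v)\in\WW\times L^2$, let $\chi(u)$ be the state with configuration $g_*\exp\zeta$ and velocity $v$. We write $|u|_1$ for the norm of $\WW\times L^2$. The map $\chi$ is analytic, and it is bi-Lipschitz from a neighborhood of $0$ onto a neighborhood of $y_*$ in $X$. The strain of $g_*\exp\zeta$ is
\[
e_*+\nabla\zeta+\tfrac12[\nabla\zeta,\zeta]+O(\|\zeta\|_\WW^3),\qquad \nabla\zeta:=\zeta_x+[e_*+\kappa,\zeta].
\]
In particular $\chi'(0)$ is bounded below, because $\zeta(0)=0$.

The function $U(\zeta)=\EE(\chi(\zeta,0))$ is of class $C^2$ and $U'(0)=0$. Its Hessian $\LL=U''(0)$ is
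\begin{equation}\label{hess}
\LL[\zeta,\zeta]=\int_0^LK\nabla\zeta\cdot\nabla\zeta+Ke_*\cdot[\nabla\zeta,\zeta]+\frac{d^2}{ds^2}V(x,g_*\exp s\zeta)\Big|_{s=0}dx .
\end{equation}
As an operator $\WW\to\WW^*$ it is a compact perturbation of an isomorphism, so it is Fredholm. Finally, $U'(\zeta)=\GG(g_*\exp\zeta)\circ\int_0^1e^{-s\ad_\zeta}ds$. Hence, for small $\zeta$,
\begin{equation}\label{grad}
\|U'(\zeta)\|_{\WW^*}\le2\|\GG(g_*\exp\zeta)\|_{\WW^*},\qquad \GG(g_*\exp\zeta)=\LL\zeta+o(\|\zeta\|_\WW).
\end{equation}

\paragraph{Proof of Theorem \ref{th-conv}.}
Fix one of the two directions of time and put $t_n=nT_1$. The trajectory is precompact. So $y(t_n)$ has a limit point $y_*$ in that direction, and $y_*$ is an equilibrium. Set
\[
H_n=\EE(y(t_n))-\EE(y_*),\qquad D_n=H_n-H_{n+1}\ge0 .
\]
Both sequences tend to zero. The function $U$ is now analytic. The \L ojasiewicz--Simon inequality, \eqref{grad} and Lemma \ref{lem-D} provide $\alpha\in[\frac12,1)$ and $\rho>0$ such that
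\[
|H_n|^\alpha\le C\big(\|v(t_n)\|+\|\GG(g(t_n))\|_{\WW^*}\big)\le C\sqrt{D_n}\qquad\text{if }\|y(t_n)-y_*\|<\rho .
\]
Let $\Phi(H)=\operatorname{sign}(H)|H|^{1-\alpha}$. For such $n$, if $D_n>0$,
\[
\Phi(H_n)-\Phi(H_{n+1})\ge(1-\alpha)\frac{D_n}{(|H_n|+D_n)^\alpha}\ge c\sqrt{D_n}.
\]
Using Lemma \ref{lem-D} again, we obtain
\begin{equation}\label{length}
\max_{t_n\le t\le t_{n+1}}\|y(t)-y(t_n)\|\le C_1\big(\Phi(H_n)-\Phi(H_{n+1})\big)\qquad\text{if }\|y(t_n)-y_*\|<\rho .
\end{equation}

Choose $n_0$ such that $\|y(t_{n_0})-y_*\|$ and $C_1|\Phi(H_{n_0})|$ are smaller than $\rho/3$, and such that all steps $\|y(t_{n+1})-y(t_n)\|$ beyond $n_0$ are smaller than $\rho/3$. We argue by induction from $n_0$, in the chosen direction. If a point is within $2\rho/3$ of $y_*$, the next one is within $\rho$, so \eqref{length} applies to that step. Summing \eqref{length} shows that the new point is again within $2\rho/3$. Thus \eqref{length} holds at every step. Its right side is summable, so $y(t)\to y_*$. \qed

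\section{Dimension growth for spatial rods}

The case left out of Lemma \ref{lem-N} behaves differently. The reason is the homology of the loop space of $SO(3)$, which also forces the existence of infinitely many geodesics in classical Morse theory. We write $\dim$ for the covering dimension and $\dim_H$ for the Hausdorff dimension.

\begin{theorem}\label{th-dim}
Let $d=3$ and let both ends be clamped. There are constants $c,C,E_0>0$, independent of $M$, $a$ and $\gamma$, with the following properties.

\noindent$(i)$ For $E\ge E_0$ we have $\dim_H\Att_E\ge\dim\Att_E\ge c\sqrt E$. The set $\NN$ is unbounded, and $(X,S(t))$ has neither a bounded absorbing set nor a global attractor.

\noindent$(ii)$ If the load is analytic, then $\dim_H\Att_E\le C\sqrt E$ for $E\ge E_0$.
\end{theorem}

For an equilibrium $y_*$, let $\nu(y_*)$ be the number of nonpositive eigenvalues of $\LL$ in $L^2$, counted with multiplicity. The next lemma takes the place of a center-unstable manifold theorem.

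\begin{lemma}\label{lem-cone}
Let $y_*\in\NN\cap X_E$. Let $W_\rho(y_*)$ be the set of points $y(0)$, where $y$ is a full trajectory in $\Att_E$ with $\|y(t)-y_*\|\le\rho$ for all $t\le0$. If $\rho$ is small, then $W_\rho(y_*)$ is bi-Lipschitz equivalent to a subset of $\RR^{\nu(y_*)}$.
\end{lemma}

\begin{proof}
Let $y^i=\chi(u^i)$, $i=1,2$, be trajectories in $\Att_E$ that stay within $\rho$ of $y_*$ on $[0,T_1]$. Put $w=u^1-u^2$ and $w_0=w(0)=(\zeta_0,v_0)$. Constants in this proof do not depend on $\rho$ or on the pair, and $o(1)$ tends to zero with $\rho$, uniformly in the pair.

\smallskip\noindent$(i)$ Reduction to one solution. Let $y^3=\chi(u^3)$ solve \eqref{abstract} with $\gamma$ replaced by the linear map $\gamma'(0)$, and with $u^3(0)=w_0$. This problem also satisfies (A2) and has $y_*$ as an equilibrium. We claim that
\begin{equation}\label{super}
\max_{[0,T_1]}|w-u^3|_1\le o(1)|w_0|_1 .
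\end{equation}
By \eqref{lip}, the functions $y^1-y^2$ and $y^3-y_*$ are $O(|w_0|_1)$ in $\YY_{T_1}$, and each $y^i-y_*$ is $O(\rho)$ there. Let $p=y^1-y^2-y^3+y_*$. Since $\chi$ is $C^1$,
\[
\|p-\chi'(0)(w-u^3)\|\le o(1)|w_0|_1 .
\]
In particular $\|p(0)\|\le o(1)|w_0|_1$. The quadratic part of the source of $p$ is
\[
2Q(y_*,p)+Q(y^1+y^2-2y_*,\,y^1-y^2)-Q(y^3-y_*).
\]
The first term is $O(|p|)$, because $y_*$ is a bounded function. The other two are $o(1)|w_0|_1$ in $L^2(\Omega_{T_1})$, by \eqref{bilinear}.

By Theorem \ref{th-fd}$(ii)$ and interpolation, $v^1$ and $v^2$ are $o(1)$ in $L^\infty$. So $\gamma(v^1)-\gamma(v^2)=\gamma'(0)(v^1-v^2)+o(1)|v^1-v^2|$. As $F$ is $C^1$, the rest of the source of $p$ therefore has norm at most $C\|p\|+o(1)|w_0|_1$. Gronwall's inequality gives $\max\|p\|\le o(1)|w_0|_1$, which proves \eqref{super}.

\smallskip\noindent$(ii)$ A decreasing quadratic form. For $u=(\zeta,v)$ put
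\[
q(u)=\frac12\int_0^LMv\cdot v+\frac12\LL[\zeta,\zeta],
\]
so that $\EE(\chi(u))=\EE(y_*)+q(u)+o(|u|_1^2)$. Let $D=\EE(y^3(0))-\EE(y^3(T_1))$. Apply Lemma \ref{lem-D} to $y^3$, and use \eqref{grad} and \eqref{super}. We get
\begin{gather*}
q(w(T_1))\le q(w_0)-D+o(1)|w_0|_1^2,\\
|w(T_1)-w_0|_1+\|v_0\|+\|\LL\zeta_0\|_{\WW^*}\le C\sqrt D+o(1)|w_0|_1 .
\end{gather*}
Let $P$ be the $L^2$-orthogonal projection onto $\ker\LL$. Since $\LL$ is Fredholm, the last estimate implies
\[
q(w_0)\le CD+o(1)|w_0|_1^2,\qquad |w_0|_1^2\le C\big(D+\|P\zeta_0\|^2\big).
\]
Define $q_\beta(u)=q(u)-\beta\|P\zeta\|^2$. For $\beta,\mu\in(0,1)$, these inequalities give
\begin{multline*}
q_\beta(w(T_1))-(1-\mu)q_\beta(w_0)\\
\le-(1-C\mu)D+C\beta\|P\zeta_0\|\sqrt D-\beta\mu\|P\zeta_0\|^2+o(1)|w_0|_1^2 .
\end{multline*}
Take $\mu\le1/(2C)$ and then $\beta\le\mu/(2C^2)$. The first three terms on the right add up to at most $-D/4-\beta\mu\|P\zeta_0\|^2/2$. So for small $\rho$,
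\[
q_\beta(w(T_1))\le(1-\mu)q_\beta(w(0)).
\]

\noindent$(iii)$ Conclusion. Suppose that both trajectories stay within $\rho$ of $y_*$ for all $t\le0$. Then $q_\beta(w(0))\le(1-\mu)^nq_\beta(w(-nT_1))$ for all $n$, and so $q_\beta(w(0))\le0$. Let $P'$ be the spectral projection of $\LL$ for its nonpositive eigenvalues. It has rank $\nu(y_*)$, and $q_\beta(u)\ge c|u|_1^2-C\|P'\zeta\|^2$. Hence $|w(0)|_1\le C\|P'\zeta_0\|$. This says that $\chi(\zeta,v)\mapsto P'\zeta$ is bi-Lipschitz on $W_\rho(y_*)$.
\end{proof}

\paragraph{Proof of Theorem \ref{th-dim} (Upper bound).}
Cover the compact set $\NN\cap X_E$ by finitely many open balls, with centers $y_j\in\NN\cap X_E$ and radii $\rho_j$ given by Lemma \ref{lem-cone}. By Theorem \ref{th-conv}, each full trajectory in $\Att_E$ remains in one of these balls for all sufficiently negative times. Thus $\Att_E=\bigcup_{j,n}S(n)W_{\rho_j}(y_j)$. The maps $S(n)$ are Lipschitz on $X_E$, so
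\[
\dim_H\Att_E\le\sup_{y_*\in\NN\cap X_E}\nu(y_*).
\]
At an equilibrium, \eqref{stat} shows that $\phi=1+Ke_*\cdot e_*$ satisfies
\[
|\phi_x|=2\big|Ke_*\cdot[\kappa,e_*]+F\cdot e_*\big|\le C\phi .
\]
Hence $\max\phi\le C\int_0^L\phi\le CE$ for $E\ge1$. By \eqref{hess} and (A3),
\[
\LL[\zeta,\zeta]\ge c\|\zeta_x\|^2-CE\|\zeta\|^2 .
\]
The min--max principle gives $\nu(y_*)\le C\sqrt E$. None of these constants involves $M$, $a$ or $\gamma$. \qed

\paragraph{Proof of Theorem \ref{th-dim} (Lower bound).}
Let $\varpi:S^3\to SO(3)$ be the double covering. Let $\Lambda$ be the space of continuous loops $[0,L]\to S^3$ based at $1$. Fix a smooth configuration $(R_\sharp,r_\sharp)$ in the class that defines $X$. For $y\in X$, the loop $R_\sharp^{-1}R$ is contractible and so lifts to an element $\pi(y)\in\Lambda$. The map $\pi:X\to\Lambda$ is continuous.

Represent a generator of $H_2(\Lambda)\cong\pi_3(S^3)$ by a smooth family of loops indexed by $S^2$. Concatenating $k$ of these loops, each traversed on an interval of length $L/k$, defines a map $\sigma_k:(S^2)^k\to\Lambda$. By the Bott--Samelson theorem there is a class $\alpha\in H^{2k}(\Lambda;\mathbb Q)$ with $\sigma_k^*\alpha\ne0$.

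For $s\in(S^2)^k$, let $\iota_k(s)\in X$ be the state with zero velocity and configuration $\big(R_\sharp\,\varpi(\sigma_k(s)),\,r_\sharp\big)$. The map $\iota_k$ is continuous and $\pi\circ\iota_k=\sigma_k$. The strains of these states are $O(k)$, so $\EE(\iota_k(s))\le C_2k^2$.

Let $E\ge C_2k^2$ and suppose that $\dim\Att_E<2k$. We use \v Cech cohomology, which agrees with singular cohomology on $\Lambda$ and on $(S^2)^k$. The class $\pi^*\alpha$ vanishes on $\Att_E$, and hence on some neighborhood $O$ of $\Att_E$ in $X$. For large $t$, the map $S(t)\circ\iota_k$ takes values in $O$. It is homotopic to $\iota_k$ in $X$. Therefore
\[
\sigma_k^*\alpha=(S(t)\circ\iota_k)^*\pi^*\alpha=0,
\]
a contradiction. So $\dim\Att_E\ge2\lfloor\sqrt{E/C_2}\rfloor$.

If $\NN$ were bounded, or if there were a bounded absorbing set, then $\Att_E$ would be independent of $E$ for large $E$. It would then have infinite dimension, contrary to Theorem \ref{th-fd}. A global attractor would provide a bounded absorbing set, so there is none. \qed

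\section{Upper-semicontinuity}

We return to the clamped planar arch, with $\kappa=(\ell,1,0)$ and $0\le\ell\le1$. The values $r(L)$ and $\theta(L)$ may depend continuously on $\ell$, as they do when the ends are those of the unstressed arc. All other data are fixed. Denote the phase space, the semigroup and the global attractor by $X^\ell\subset\HH$, $S_\ell(t)$ and $\Att^\ell$. The case $\ell=0$ is the geometrically exact Timoshenko beam.

\begin{theorem}\label{th-usc}
We have $\lim_{\ell\to0}\dist(\Att^\ell,\Att^0)=0$ in $\HH$.
\end{theorem}

\begin{proof}
The bounds in \eqref{coercive} and Lemma \ref{lem-N} are uniform in $\ell$. So all the sets $\Att^\ell$ lie in one sublevel $\HH_E$ of the energy for $\ell=0$. The semigroup $S_0(t)$ acts on the whole of $\HH_E$. By Lemma \ref{lem-compact}, a compact set $\mathcal A$ attracts $\HH_E$ under $S_0(t)$.

Changing $\ell$ to $0$ changes $\mathcal F$ by $O(\ell)$ on bounded sets. The contraction argument of Theorem \ref{th-wp} therefore gives
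\[
\|S_\ell(T)y-S_0(T)y\|\le C_{E,T}\,\ell,\qquad y\in\HH_E .
\]
By invariance, $\dist(\Att^\ell,\mathcal A)\le C_{E,T}\,\ell+\dist(S_0(T)\HH_E,\mathcal A)$ for every $T$. Hence $\dist(\Att^\ell,\mathcal A)\to0$.

Let $\ell_n\to0$ and let $y^n$ be full trajectories in $\Att^{\ell_n}$. Along a diagonal subsequence, $y^n(-j)\to y_j\in\mathcal A$ for each integer $j\ge0$, and $S_0(1)y_{j+1}=y_j$. The values $r(L)$ and $\theta(L)$ are continuous functions of $(y,\ell)$, so $y_j\in X^0$. Thus $y_0$ lies on a bounded full trajectory in $X^0$, which means that $y_0\in\Att^0$. We have shown that every sequence of points $y^n(0)\in\Att^{\ell_n}$ has a limit point in $\Att^0$, and the theorem follows.
\end{proof}

\appendix
\section*{Appendix}

\noindent{\bf Definitions.}
We write $\dist(B,B')=\sup_{y\in B}\inf_{y'\in B'}\|y-y'\|$. A global attractor is a compact set $\Att$ with $S(t)\Att=\Att$ for all $t\ge0$, and with $\dist(S(t)B,\Att)\to0$ for each bounded subset $B$ of the phase space. A full trajectory is a solution defined for all real $t$. The set $\mathbb M_+(\NN')$ is the union of the full trajectories that approach $\NN'$ as $t\to-\infty$. The fractal dimension $\dim_F$ is the upper box-counting dimension. A generalized exponential attractor is a compact, positively invariant set that attracts bounded sets at an exponential rate and has finite fractal dimension in a larger space \cite{CL}.

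\medskip\noindent{\bf The div--curl lemma} \cite{Murat}.
Let $U_n\rightharpoonup U$ and $W_n\rightharpoonup W$ in $L^2$ on a planar domain, with $\operatorname{div}U_n$ and $\operatorname{curl}W_n$ bounded in $L^2$. Then $U_n\cdot W_n\to U\cdot W$ in distributions.

\medskip\noindent{\bf The \L ojasiewicz--Simon inequality} \cite{FM}.
Let $U$ be real analytic near $0$ in a Hilbert space $\WW$. Assume that $U'(0)=0$ and that $U''(0):\WW\to\WW^*$ is Fredholm of index zero. Then there is $\alpha\in[\frac12,1)$ such that $|U(\zeta)-U(0)|^\alpha\le C\|U'(\zeta)\|_{\WW^*}$ near $0$.

\medskip\noindent{\bf Topological facts.}
The Bott--Samelson theorem states that the homology of the based loop space of $S^3$, with the concatenation product, is a polynomial ring on one generator of degree two \cite[Sections 3.C and 4.J]{Hatcher}. A compact metric space satisfies $\dim\le\dim_H\le\dim_F$, and its \v Cech cohomology vanishes in degrees above $\dim$; see \cite[Chapters VII and VIII]{HW} for the statements on $\dim$. The \v Cech cohomology of a closed subset of a metric space is the direct limit of that of its neighborhoods \cite[Chapter 6]{Spanier}.

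\begin{thebibliography}{99}\small
\bibitem{Anikushin} M. Anikushin, On the Bendixson criterion for attractors of dynamical systems in metric spaces, arXiv:2611.10918.
\bibitem{Antman} S. S. Antman, \emph{Nonlinear Problems of Elasticity}, 2nd ed., Springer, 2005.
\bibitem{AS} S. S. Antman and T. I. Seidman, The parabolic-hyperbolic system governing the spatial motion of nonlinearly viscoelastic rods, Arch. Ration. Mech. Anal. 175 (2005), 85--150.
\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.
\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.
\bibitem{CKX} J.-M. Coron, J. Krieger and S. Xiang, Wave maps from circle to Riemannian manifold: global controllability is equivalent to homotopy, arXiv:2509.12779.
\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam, \emph{Exponential Attractors for Dissipative Evolution Equations}, Masson, 1994.
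\bibitem{FM} P. M. N. Feehan and M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020); arXiv:1510.03817.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems}, Springer, 2015.
\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem{KR} L. Kapitanski and I. Rodnianski, Shape and Morse theory of attractors, Comm. Pure Appl. Math. 53 (2000), 218--242.
\bibitem{Kh} A. Kh. Khanmamedov, Global attractors for von Karman equations with nonlinear interior dissipation, J. Math. Anal. Appl. 318 (2006), 92--101.
\bibitem{KX} J. Krieger and S. Xiang, Semi-global controllability of a geometric wave equation, arXiv:2205.00915.
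\bibitem{MM} T. F. Ma and R. N. Monteiro, Singular limit and long-time dynamics of Bresse systems, SIAM J. Math. Anal. 49 (2017); arXiv:1511.06786.
\bibitem{MMS} T. F. Ma, R. N. Monteiro and P. N. Seminario-Huertas, Attractors for locally damped Bresse systems and a unique continuation property, arXiv:2102.12025.
\bibitem{Murat} F. Murat, Compacit\'e par compensation, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 5 (1978), 489--507.
\bibitem{Reissner} E. Reissner, On one-dimensional finite-strain beam theory: the plane problem, Z. Angew. Math. Phys. 23 (1972), 795--804.
\bibitem{RL} C. Rodriguez and G. Leugering, Boundary feedback stabilization for the intrinsic geometrically exact beam model, SIAM J. Control Optim. 58 (2020); arXiv:1912.02543.
\bibitem{Simo} J. C. Simo, A finite strain beam formulation. The three-dimensional dynamic problem. Part I, Comput. Methods Appl. Mech. Engrg. 49 (1985), 55--70.
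\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{Spanier} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.
\bibitem{Thys} E. Thys, F. Boyer, Y. Chitour, P. Kokkonen, S. Marx and C. Moreau, Well-posedness of the Cosserat--Poincar\'e equation, arXiv:2612.35307.
\bibitem{Zuazua} E. Zuazua, Exact controllability for semilinear wave equations in one space dimension, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 109--129.
\end{thebibliography}

\end{document}
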